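\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cR{\mathcal{R}}
\newcommand\cL{\mathcal{L}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cE{\mathcal{E}}
\newcommand\loc{\mathrm{loc}}
\newcommand\om{\overline{m}}
\newcommand\um{\underline{m}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp moduli for regular boundary points]{Sharp moduli of continuity for the equivalence of regular boundary points of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any dimension $d\ge2$ and any modulus of continuity that violates the Dini condition, we construct a nondivergence form elliptic operator with this modulus whose regular boundary points differ from those of the Laplacian in both directions. Hence the Dini condition is necessary and sufficient for each direction of the equivalence, and a question of Krylov and Yastrzhembskiy has a negative answer. We also find the necessary and sufficient condition on the modulus for the domains of revolution used by these authors. It is weaker than the Dini condition and for $d\ge4$ reads $\omega(t)=O(1/\ln|\ln t|)$.
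\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$ and write points of $\bR^d$ as $x=(x_1,x')$, $x'\in\bR^{d-1}$. This paper deals with operators
\begin{equation}\label{L}
L=a^{ij}(x)D_{ij},
\end{equation}
where $a=(a^{ij})$ is a continuous symmetric matrix function on $\bR^d$ with eigenvalues in $[\theta,\theta^{-1}]$ for some $\theta\in(0,1]$. By a \emph{modulus} we mean a continuous concave nondecreasing function $\omega:[0,\infty)\to[0,1]$ that vanishes exactly at zero. Concavity is no restriction, since the modulus of continuity of a uniformly continuous $a$ is comparable with a concave function. We write $L\in\cL(\omega)$ if $|a(x)-a(y)|\le N\omega(|x-y|)$ for a constant $N$ and all $x,y$. Matrices are measured in the operator norm. The Dini condition is
\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
\end{equation}
In the spirit of \cite{KY}, $\Delta\to L$ means that, in every bounded domain, each boundary point regular for the Laplacian is regular for $L$. The notation $L\to\Delta$ stands for the converse.

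The regular points of $\Delta$ were characterized by N.~Wiener \cite{W}. After the work of O.A.~Oleinik and R.M.~Herv\'e on smoother coefficients, N.V.~Krylov \cite{K} proved that $\Delta\to L$ and $L\to\Delta$ if $L\in\cL(\omega)$ and \eqref{dini} holds. A different sufficient condition is due to Yu.A.~Alkhutov \cite{A}. Recently H.~Dong, D.~Kim, and S.~Kim \cite{DKK1,DKK2} showed, for all $d\ge2$, that it is enough to impose \eqref{dini} on the mean oscillation of $a$. For general continuous coefficients P.~Bauman \cite{B2} gave a Wiener test in terms of a capacity that depends on $L$.

Counterexamples with discontinuous coefficients go back to K.~Miller \cite{M1} and E.M.~Landis \cite{La}. Miller \cite{M2} then found continuous coefficients with $L\not\to\Delta$. See also O.N.~Zograf \cite{Z}, a paper we have not been able to consult, and the example of Bauman \cite{B1} concerning Green's functions. The work closest to ours is that of N.V.~Krylov and T.~Yastrzhembskiy \cite{KY}, who obtained continuous coefficients with $\Delta\not\to L$ for all $d\ge3$. Their domains have the form
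\begin{equation}\label{rev}
G=\{x:|x|<1,\ |x'|>r(|x_1|)\},
\end{equation}
where $r\in C([0,1])$, $r(0)=0$, and $r>0$ on $(0,1]$. The moduli in their examples are at least of order $1/\ln|\ln t|$ for $d=3$ and $\ln\ln|\ln t|/\ln|\ln t|$ for $d\ge4$, which is very far from \eqref{dini}. They asked \cite[Remark 5.2]{KY} whether
\begin{equation}\label{KYcond}
\int_0\frac{\omega(t)}{t|\ln t|}\,dt<\infty
\end{equation}
implies $\Delta\to L$.

We prove that \eqref{dini} cannot be weakened at all. For every $d\ge2$ and every modulus violating \eqref{dini} there is one operator $L\in\cL(\omega)$, with coefficients smooth outside a single point, such that both $\Delta\not\to L$ and $L\not\to\Delta$. We also determine exactly which moduli guarantee the equivalence in the class \eqref{rev}. The answer depends on the dimension. Within this class the question of \cite{KY} has a negative answer for $d=3$ and a positive one for $d\ge4$.

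Our counterexamples are assembled from radial operators of the type introduced by D.~Gilbarg and J.~Serrin \cite{GS}. Each of them takes divergence form after multiplication by an explicit weight, so that the Wiener test of E.~Fabes, D.~Jerison, and C.~Kenig \cite{FJK} applies. The positive result is proved with barriers. The theorems are stated in Section~\ref{s3}, and the origin of the constructions is discussed in Section~\ref{s7}.

\section{Generalities about regular points and weights}\label{s2}

We use the notation $B_t(p)=\{x:|x-p|<t\}$ and $B_t=B_t(0)$. The letter $N$ denotes positive constants that may change from line to line.

Let $G$ be a bounded open set, and let $G_n\Subset G$ be smooth open sets increasing to $G$. For bounded $f$ let $\cR(G_n)f$ be the $W^{2,d}$ solution of $Lu=-f$ in $G_n$ with zero boundary values (see \cite[Chapter 9]{GT}). By the maximum principle $\cR(G)f=\lim_n\cR(G_n)f$ exists, is bounded, and does not depend on the exhaustion. For $g\in C^\infty(\bR^d)$ put
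$$
v_G=\cR(G)1,\qquad \pi(G)g=g+\cR(G)Lg .
$$
Thus $\pi(G)g$ is the limit of the solutions $\pi(G_n)g$ of $Lu=0$ in $G_n$ with boundary data $g$, that is, the Perron--Wiener solution.

As in \cite[Section 2]{KY}, a point $p\in\partial G$ is \emph{regular} relative to $L,G$ if $v_G(x)\to0$ as $G\ni x\to p$. This is equivalent to requiring that $\pi(G)g(x)\to g(p)$ for all smooth $g$. Indeed, $|\cR(G)Lg|\le v_G\sup_G|Lg|$, and $\pi(G)g\ge2d\theta v_G$ for $g=|x-p|^2$. Since $v_G$ increases with $G$, a point regular for $G$ is regular for each smaller open set having it on the boundary.

\begin{lemma}\label{comp}
(i) Let $D$ be an open subset of a ball of radius $R$. Let $\psi\in C(\bar D)\cap W^{2,d}_{\loc}(D)$ satisfy $\psi\ge0$, $L\psi\le0$ in $D$ and $\psi\ge v_G$ on $G\cap\partial D$. Then $v_G\le\psi+R^2/(2d\theta)$ in $G\cap D$.

(ii) Let $\psi\in W^{2,d}_{\loc}(G)$, $L\psi\le0$, and $\liminf_{x\to y}\psi(x)\ge g(y)$ for all $y\in\partial G$. Then $\pi(G)g\le\psi$.
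\end{lemma}

\begin{proof}
For (i) apply the maximum principle in $G_n\cap D$ to $\cR(G_n)1$ and $\psi+(R^2-|x-z|^2)/(2d\theta)$, where $z$ is the center of the ball. For (ii) note that, for any $\varepsilon>0$ and all large $n$, we have $g\le\psi+\varepsilon$ on $\partial G_n$.
\end{proof}

For a function $m\ge0$ write $m(E)=\int_Em\,dx$. Recall that $m$ belongs to the Muckenhoupt class $A_2$ if $m(B)\int_Bm^{-1}dx\le N|B|^2$ for all balls $B$. Such a weight satisfies
\begin{equation}\label{fried}
m(B_{2t}(p))\le Nm(B_t(p)),\qquad \int mu^2\,dx\le Nt^2\int m|Du|^2\,dx
\end{equation}
for $u\in C_0^\infty(B_t(p))$, where $N$ depends only on $d$ and the $A_2$ constant \cite{FKS}. For a compact subset $E$ of a bounded open set $D$ let
$$
\capa_m(E,D)=\inf\Big\{\int m|Du|^2\,dx:\ u\in C_0^\infty(D),\ u\ge1\text{ on }E\Big\}.
$$
Compactly supported Lipschitz functions give the same infimum. This capacity increases with $E$, decreases as $D$ grows, and is countably subadditive \cite[Chapter 2]{HKM}. For closed $E\subset\bR^d$ set
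$$
\delta_m(E,p,t)=\frac{t^2\capa_m(E\cap\bar B_t(p),B_{2t}(p))}{m(B_t(p))}.
$$
Let $H_0^1(G,m)$ be the completion of $C_0^\infty(G)$ in the norm $(\int m|Du|^2dx)^{1/2}$. The following test is due to \cite{FJK}. For the form given here see \cite[Theorem 21.30 and Lemma 2.14]{HKM}.

\begin{theorem}\label{wiener}
Let $m\in A_2$ and $p\in\partial G$. For $g\in C^\infty(\bR^d)$ let $u_g\in g+H^1_0(G,m)$ be the weak solution, continuous in $G$, of $D_i(ma^{ij}D_ju)=0$. Then $\lim_{x\to p}u_g(x)=g(p)$ for all such $g$ if and only if
\begin{equation}\label{wint}
\int_0\delta_m(G^c,p,t)\,\frac{dt}t=\infty,\qquad G^c=\bR^d\setminus G .
\end{equation}
\end{theorem}

\begin{lemma}\label{test}
Let $m\in A_2$. Assume that in $G$ the functions $a$ and $m$ are smooth, $m>0$, and
\begin{equation}\label{div}
D_i(ma^{ij})=0,\qquad j=1,\dots,d.
\end{equation}
Then $p\in\partial G$ is regular relative to $L,G$ if and only if \eqref{wint} holds.
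\end{lemma}

\begin{proof}
In $G$ we have $mLu=D_i(ma^{ij}D_ju)$. Therefore $\pi(G_n)g-g$, extended by zero, is the orthogonal projection of $u_g-g$ onto $H^1_0(G_n,m)$ for the scalar product $\int ma^{ij}D_iuD_jv\,dx$. These subspaces increase, and their union is dense in $H^1_0(G,m)$. Hence $\pi(G)g=u_g$, and Theorem~\ref{wiener} applies.
\end{proof}

For $a=I$ and $m=1$ this is the classical test for the Laplacian.

\section{Main results}\label{s3}

Let $G_-$ and $G_+$ be domains having the origin on their boundaries. We say that they \emph{separate $L$ from $\Delta$} if the origin is
\begin{itemize}
\item regular relative to $\Delta,G_-$ and irregular relative to $L,G_-$;
\item regular relative to $L,G_+$ and irregular relative to $\Delta,G_+$.
\end{itemize}
All operators that we construct satisfy
\begin{equation}\label{mod}
|a(x)-I|\le1/2,\qquad |a(x)-a(y)|\le\omega(|x-y|),\qquad x,y\in\bR^d .
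\end{equation}

\begin{theorem}\label{main}
Let $d\ge2$, let $\omega$ be a modulus violating \eqref{dini}, and let $\eta$ be any positive nondecreasing function on $(0,\infty)$. Then there is an operator $L$ satisfying \eqref{mod}, with
$$
a\in C^\infty(\bR^d\setminus\{0\}),\qquad |a(x)-I|\le\eta(|x|)\quad(x\ne0),
$$
and there are domains $G_\pm$ that separate $L$ from $\Delta$. Each of them is obtained from $B_1$ by removing the origin and a sequence of disjoint closed balls converging to it.
\end{theorem}

Together with the sufficiency of \eqref{dini} (see \cite{K,DKK1,DKK2}) this gives the following.

\begin{corollary}\label{iff}
For $d\ge2$ and any modulus $\omega$ the following are equivalent:

(a) $\Delta\to L$ for all $L\in\cL(\omega)$;

(b) $L\to\Delta$ for all $L\in\cL(\omega)$;

(c) $\omega$ satisfies \eqref{dini}.
\end{corollary}

\begin{remark}
Under \eqref{mod} the mean oscillation of $a$ over a ball of radius $t$ is at most $2\omega(t)$. So the Dini condition on the mean oscillation in \cite{DKK1,DKK2} is sharp too. Since $\eta$ is arbitrary, no rate of convergence of $a$ at the boundary point itself can replace \eqref{dini}.
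\end{remark}

For $d\ge3$ the holes are not essential. It suffices to give up the rotational symmetry of \eqref{rev}.

\begin{theorem}\label{graph}
Let $d\ge3$ and let $\omega$ violate \eqref{dini}. Then there is an operator $L$ satisfying \eqref{mod}, with coefficients smooth outside the $x_1$-axis, that is separated from $\Delta$ by two domains
$$
G_\pm=\{x\in B_1:|x_1|<f_\pm(x')\}.
$$
Here $f_\pm\in C(\bR^{d-1})$ vanish at the origin and are positive and smooth elsewhere.
\end{theorem}

The two notions of regularity can also disagree at all points of a Cantor set.

\begin{theorem}\label{cantor}
Let $d\ge2$ and let $\omega$ violate \eqref{dini}. Then there are disjoint Cantor sets $K_\pm\subset B_1$ and an operator $L$ satisfying \eqref{mod}, with coefficients smooth outside $K_-\cup K_+$, such that the following holds for $G=B_1\setminus(K_-\cup K_+)$. Every point of $K_-$ is regular for $\Delta$ and irregular for $L$. Every point of $K_+$ is regular for $L$ and irregular for $\Delta$.
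\end{theorem}

We turn to the sets \eqref{rev}. By Corollary~\ref{iff} only moduli violating \eqref{dini} are of interest. For such $\omega$ and $M>0$ define $\rho_M(t)\in(0,t)$, and for $\kappa\in(0,1)$ define $h(\kappa)$, by
\begin{equation}\label{rho}
\int_{\rho_M(t)}^t\frac{\omega(s)}s\,ds=M,\qquad \frac1{h(\kappa)}=\int_\kappa^1s^{2-d}\,ds .
\end{equation}
Thus $h(\kappa)=1/|\ln\kappa|$ if $d=3$, and $h(\kappa)\sim(d-3)\kappa^{d-3}$ as $\kappa\downarrow0$ if $d\ge4$. The first integral equals $\int_{\rho_M(t)/t}^1\omega(ts)\,ds/s$. Hence $\rho_M(t)/t$ is nondecreasing in $t$ and tends to zero as $t\downarrow0$. The relevant condition is
\begin{equation}\label{S}
\int_0^1h\Big(\frac{\rho_M(t)}t\Big)\frac{dt}t<\infty\quad\text{for some }M>0 .
\end{equation}
By the test of K.~It\^o and H.~McKean \cite[Section 7.11]{IM}, it says that the tip of the spine $|x'|\le\rho_M(x_1)$ is irregular for the Laplacian.

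\begin{theorem}\label{spine}
Let $d\ge3$ and let $\omega$ violate \eqref{dini}.

(i) If \eqref{S} holds, then for every $L\in\cL(\omega)$ and every $G$ of the form \eqref{rev} the origin is regular relative to $L,G$ if and only if it is regular relative to $\Delta,G$.

(ii) If \eqref{S} fails, then each of the two implications in (i) is false for some operator satisfying \eqref{mod} and some domain \eqref{rev}. The coefficients can be taken smooth outside the $x_1$-axis, and $r(t)/t$ smooth and increasing on $(0,1]$.
\end{theorem}

\begin{remark}\label{explicit}
For $d\ge4$ condition \eqref{S} is equivalent to
\begin{equation}\label{S4}
\limsup_{t\downarrow0}\omega(t)\ln|\ln t|<\infty .
\end{equation}
Indeed, $M\le\omega(t)\ln(t/\rho_M(t))$. So under \eqref{S4} we have $\rho_M(t)/t\le|\ln t|^{-2}$ for a large $M$ and small $t$, which gives \eqref{S}. Conversely, \eqref{S} and monotonicity give $h(\rho_M(t)/t)|\ln t|\le N$. Hence $\rho_M(t)\le t|\ln t|^{-1/d}$ for small $t$, and then $M\ge d^{-1}\omega(t^2)\ln|\ln t|$.

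For $d=3$ the threshold is
$$
\omega_*(t)=\frac1{|\ln t|\,\ln\ln|\ln t|}.
$$
That is, \eqref{S} holds if $\omega=O(\omega_*)$ and fails if $\omega/\omega_*\to\infty$ as $t\downarrow0$. To see this put $\xi=|\ln t|$ and $\rho=t\exp(-\xi\ln^j\xi)$, $j=1,2$. Then
$$
\int_\rho^t\frac{\omega_*(s)}s\,ds=\int_\xi^{\xi+\xi\ln^j\xi}\frac{dy}{y\ln\ln y}\to j\quad\text{as }t\downarrow0 .
$$
In the first case it follows that $h(\rho_M(t)/t)\le1/(\xi\ln^2\xi)$ for a large $M$ and small $t$. In the second case $h(\rho_M(t)/t)\ge1/(\xi\ln\xi)$ for every $M$ and small $t$.
\end{remark}

\begin{remark}
A modulus equal to $1/|\ln t|$ near zero satisfies \eqref{KYcond} and violates \eqref{dini}. So the question of \cite{KY} has a negative answer for all $d\ge2$. By Theorem~\ref{spine} and Remark~\ref{explicit}, for $d=3$ the answer stays negative in the class \eqref{rev}. For $d\ge4$ it is positive in this class, because \eqref{KYcond} implies \eqref{S4}:
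$$
\omega(t)\ln|\ln t|\le\int_t^{1/e}\frac{\omega(s)}{s|\ln s|}\,ds,\qquad 0<t<1/e.
$$
\end{remark}

\section{Auxiliary results}\label{s4}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,5/4]$ and to $0$ on $[3/2,\infty)$. For a nonzero vector $x$ let $\Pi(x)=I-x\otimes x/|x|^2$. We will use the following consequence of concavity and monotonicity:
\begin{equation}\label{conc}
\omega(s)\min(1,t/s)\le\omega(t),\qquad s,t>0 .
\end{equation}

\begin{lemma}\label{radial}
Let $n\ge2$ and let $m=m(|x|)$ be smooth and positive in $\bR^n\setminus\{0\}$. Then $D_i(ma^{ij})=0$ there for
$$
a(x)=I+\frac{|x|\,m'(|x|)}{(n-1)m(|x|)}\,\Pi(x).
$$
\end{lemma}

\begin{proof}
For any smooth $f$ we have $D_i(f(|x|)\Pi^{ij})=-(n-1)f(|x|)x_j/|x|^2$. For $f(s)=sm'(s)/(n-1)$ this equals $-D_jm$.
\end{proof}

In the next three lemmas the constants $N$ depend only on $d$. For small $q$ the unit ball contains at least $q^{-d}/N$ disjoint closed balls of radius $2q$. So we can fix $q\in(0,1/2)$, an integer $J\ge2q^{2-d}$, and disjoint balls $\bar B_{2q}(y_i)\subset B_1$, $i=1,\dots,J$.

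A \emph{tree} is determined by a root $Q_0=\bar B_R(z)$, a depth $n\in\{0,1,\dots,\infty\}$, and branching numbers $J_k\in\{1,J\}$. It consists of generations $\cQ_k$, indexed by the finite $k\le n$, of closed balls of radius $\ell_k=Rq^k$. Here $\cQ_0=\{Q_0\}$, and for $k<n$ the generation $\cQ_{k+1}$ is formed by the \emph{children}
$$
\bar B_{\ell_{k+1}}(y+\ell_ky_i),\qquad i=1,\dots,J_k,
$$
of the balls $\bar B_{\ell_k}(y)\in\cQ_k$. We associate with the tree
$$
P_k=\#\cQ_k=J_0\cdots J_{k-1},\qquad \beta_k=\frac{q^{k(2-d)}}{P_k},\qquad K=\bigcap_k\bigcup_{Q\in\cQ_k}Q .
$$
For $Q=\bar B_\ell(y)$ put $\ell_Q=\ell$, $Q^*=B_{2\ell}(y)$, and
$$
\chi_Q(x)=\chi\Big(\frac{|x-y|}\ell\Big),\quad b_Q(x)=b\Big(\frac{x-y}{\ell}\Big),\quad\text{where}\quad b(x)=\frac{|x|\chi'(|x|)}{d-1}\,\Pi(x).
$$
We call $Q^*$ the \emph{double} and $Q^*\setminus Q$ the \emph{collar} of $Q$. The collar contains the supports of $D\chi_Q$ and $b_Q$. The doubles of the children of $Q$ are disjoint subsets of $Q$, so all collars in a tree are pairwise disjoint.

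\begin{lemma}\label{coef}
There is $\varepsilon_0=\varepsilon_0(d)\in(0,1]$ with the following property. Take at most countably many trees, the doubles of whose roots are disjoint subsets of $B_1$. For each of their balls take a number $\sigma_Q$ with $|\sigma_Q|\le\varepsilon_0\omega(\ell_Q)$, and set
\begin{equation}\label{am}
a=I+\sum_Q\sigma_Qb_Q,\qquad m=\exp\sum_Q\sigma_Q\chi_Q .
\end{equation}
Then \eqref{mod} holds, and $m\in A_2$ with a constant depending only on $d$. In any open set where the family $\{Q^*\}$ is locally finite, $a$ and $m$ are smooth and satisfy \eqref{div}.
\end{lemma}

\begin{proof}
At each point at most one $b_Q$ is nonzero, so $|a-I|\le N\varepsilon_0$. The difference $a(x)-a(y)$ has at most two nonzero terms. By \eqref{conc} each is bounded by
$$
N\varepsilon_0\omega(\ell_Q)\min(1,|x-y|/\ell_Q)\le N\varepsilon_0\omega(|x-y|).
$$
This gives \eqref{mod} for small $\varepsilon_0$.

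Near a point where the family is locally finite, either $a=I$ and $m$ is constant, or $a=I+\sigma_Qb_Q$ and $m=\mathrm{const}\cdot\exp(\sigma_Q\chi_Q)$ for one $Q$. So \eqref{div} follows from Lemma~\ref{radial}.

Now take a ball $B=B_s(p)$. The terms of $\ln m$ with $\ell_Q\ge s$ are finite in number, and their gradients have disjoint supports. Their sum has gradient at most $N\varepsilon_0/s$, and hence oscillation at most $N\varepsilon_0$ on $B$. To each $Q$ with $\ell_Q<s$ and $Q^*\cap B\ne\emptyset$ assign its oldest ancestor of radius less than $s$, possibly $Q$ itself. The doubles of these ancestors are disjoint subsets of $B_{5s}(p)$. Passing from a ball to its children multiplies the total volume of the doubles by at most $2^{-d}$. Therefore
$$
\int_B\sum_{\ell_Q<s}|\sigma_Q|\chi_Q\,dx\le2\varepsilon_0|B_{5s}| .
$$
Thus the BMO seminorm of $\ln m$ is at most $N\varepsilon_0$. For small $\varepsilon_0$ the John--Nirenberg inequality yields $m\in A_2$.
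\end{proof}

\begin{lemma}\label{cap}
In the setting of Lemma~\ref{coef} consider a tree in which $\sigma_Q=\sigma_k$ for all $Q\in\cQ_k$. Set $m_0=1$ and
$$
m_k=e^{\sigma_0+\dots+\sigma_{k-1}},\qquad\alpha_k=\beta_k/m_k,\qquad S_l=\sum_{k=l}^n\alpha_k\in(0,\infty].
$$

(i) We have $\capa_m(K,Q_0^*)\le NR^{d-2}/S_0$.

(ii) If $Q\in\cQ_l$, $Q^*\subset B_t(p)$, and $t\le10\ell_l$, then $\delta_m(K,p,t)\ge\alpha_l/(NS_l)$.
\end{lemma}

The case in which all $\sigma_Q$ vanish, so that $m=1$, is included.

\begin{proof}
For $Q'\in\cQ_k$ let $\Omega(Q')$ be the double of $Q'$ with the children of $Q'$, if any, removed. This is a connected smooth domain similar to one of three fixed ones. It contains the collars of $Q'$ and of its children, and $e^{-2}\le m/m_k\le e^2$ in it. Each point lies in at most two of the sets $\Omega(Q')$.

(i) Take a finite $n'\le n$, and put $S=\alpha_0+\dots+\alpha_{n'}$ and
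$$
u=\sum_{k=0}^{n'}\frac{\alpha_k}S\sum_{Q'\in\cQ_k}\chi_{Q'} .
$$
Then $u\in C_0^\infty(Q_0^*)$ and $u=1$ on $K$. Since the collars are disjoint,
$$
\int m|Du|^2\,dx\le N\sum_{k=0}^{n'}\frac{\alpha_k^2}{S^2}P_km_k\ell_k^{d-2}=\frac{NR^{d-2}}S .
$$
It remains to take $n'=n$, or to let $n'\to\infty$ if $n=\infty$.

(ii) We may assume that $S_l<\infty$. Let $u\in C_0^\infty(B_{2t}(p))$ satisfy $u\ge1$ on $K\cap Q$, and put $\cE=\int m|Du|^2dx$. For $k\ge l$ there are $P_k/P_l$ balls $Q'\in\cQ_k$ contained in $Q$. Let $A_k$ be the mean of $u$ over the union of their collars. Let $\cE_k$ be the integral of $m|Du|^2$ over the union of the corresponding $\Omega(Q')$, so that $\sum_k\cE_k\le2\cE$. If $n<\infty$, let $A_{n+1}$ be the mean of $u$ over $K\cap Q$; then $A_{n+1}\ge1$. If $n=\infty$, then $\liminf A_k\ge1$ by the continuity of $u$.

Apply Poincar\'e's inequality in $\Omega(Q')$ to compare the mean of $u$ over the collar of $Q'$ with its mean over the collars of the children, or over $Q'$ itself if $k=n$. Averaging over $Q'$ we get
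$$
|A_k-A_{k+1}|^2\le N\frac{P_l}{P_k}\,\frac{\ell_k^{2-d}}{m_k}\,\cE_k=N\frac{\ell_l^{2-d}}{m_l}\,\frac{\alpha_k}{\alpha_l}\,\cE_k .
$$
By \eqref{fried} we also have
$$
A_l^2\le\frac N{\ell_l^dm_l}\int mu^2\,dx\le N\frac{\ell_l^{2-d}}{m_l}\,\cE .
$$
Now the Cauchy--Schwarz inequality gives
$$
1\le\Big(|A_l|+\sum_{k=l}^n|A_k-A_{k+1}|\Big)^2\le N\frac{\ell_l^{2-d}}{m_l}\,\frac{S_l}{\alpha_l}\,\cE .
$$
Finally, $t\ge2\ell_l$, and $m(B_t(p))\le Nm(Q^*\setminus Q)\le Nm_l\ell_l^d$ by the doubling property. This proves (ii).
\end{proof}

The failure of the Dini condition will be used through the next lemma.

\begin{lemma}\label{branch}
Let $1\ge\epsilon_k\downarrow0$, $\sum\epsilon_k=\infty$, and $W_k=\sum_{i<k}\epsilon_i$. There are two infinite sequences of branching numbers, each containing $J$ infinitely often, for which, respectively,
\begin{align}
\sum_k\beta_k\le N,&\qquad\sum_k\beta_ke^{W_k}=\infty,\label{minus}\\
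\sum_k\beta_ke^{-W_k}\le N,&\qquad\sum_k\beta_k=\infty.\label{plus}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{minus} put $\tau_k=\epsilon_ke^{-W_k}$ and $\lambda_k=1$. For \eqref{plus} put $\tau_k=\epsilon_k$ and $\lambda_k=e^{-W_k}$. All these sequences are nonincreasing. We have $\beta_0=1$ and $\beta_{k+1}=q^{2-d}\beta_k/J_k$. Choose $J_k=J$ if $\beta_k>\tau_k$, and $J_k=1$ otherwise. In the first case $\tau_k/J\le\beta_{k+1}\le\beta_k/2$, and in the second $\beta_k\le\beta_{k+1}\le q^{2-d}\tau_k$.

By induction $\beta_k\ge\tau_k/J$, which gives both divergence statements. Further,
$$
\lambda_{k+1}\beta_{k+1}\le\tfrac12\lambda_k\beta_k+q^{2-d}\epsilon_ke^{-W_k},\qquad\epsilon_ke^{-W_k}\le e\int_{W_k}^{W_{k+1}}e^{-s}\,ds,
$$
so that $\sum\lambda_k\beta_k\le2+2eq^{2-d}$. If we had $J_k=1$ for all large $k$, then the positive sequence $\beta_k$ would eventually be nondecreasing and bounded by $\tau_k\to0$, which is impossible.
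\end{proof}

The last two lemmas are needed only for Theorem~\ref{spine}, and in them $d\ge3$. The first is a weighted version of the It\^o--McKean test.

\begin{lemma}\label{tube}
Let $m(s)$ be smooth and positive for $s>0$, with $|sm'(s)|\le m(s)/2$. Regard $m=m(|x'|)$ as a weight on $\bR^d$, and put
$$
\frac1{h_m(\kappa,t)}=\int_\kappa^1s^{2-d}\frac{m(t)}{m(ts)}\,ds .
$$
Then $m\in A_2$, and for $0<\kappa\le1/2$
\begin{equation}\label{tubecap}
\capa_m\big(\{|x_1|\le t,\ |x'|\le\kappa t\},B_{2t}\big)\le Nt^{d-2}m(t)h_m(\kappa,t).
\end{equation}
If $G$ is given by \eqref{rev} with a nondecreasing $r(t)\le t/2$, then \eqref{wint} with $p=0$ is equivalent to $\int_0h_m(r(t)/t,t)\,dt/t=\infty$.
\end{lemma}

\begin{proof}
For $s\le t$ we have $(s/t)^{1/2}\le m(s)/m(t)\le(t/s)^{1/2}$, and $|x'|^{-1/2}$ is locally integrable. Hence the means of $m$ and $1/m$ over $B_t(p)$ are at most $Nm(t+|p'|)$ and $N/m(t+|p'|)$, respectively. It follows that $m\in A_2$ and that $m(B_t)$ is comparable with $t^dm(t)$.

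The function $\mu(s)=s^{d-2}m(s)$ is increasing. Put $\rho=\kappa t$ and $\Psi(s)=\int_s^td\tau/\mu(\tau)$. Then $t/\Psi(\rho)=t^{d-2}m(t)h_m(\kappa,t)$. Let $f=\min(1,\Psi/\Psi(\rho))$ on $(0,t]$ and $f=0$ on $[t,\infty)$. Since $f^2\le\Psi/\Psi(\rho)$ and $\Psi\mu\le t$ on $(0,t]$, we have
$$
\int_0^t(f')^2\mu\,ds=\frac1{\Psi(\rho)},\qquad\int_0^tf^2\mu\,ds\le\frac{t^2}{\Psi(\rho)} .
$$
So the test function $\chi(|x_1|/t)f(|x'|)$ proves \eqref{tubecap}. In particular, $\delta_m(G^c,0,t)\le Nh_m(r(t)/t,t)$ for $t<1$.

For the opposite estimate let $t<1/2$ and $\rho=r(t)$. The set $G^c\cap\bar B_{2t}$ contains $\{t\le x_1\le3t/2,\ |x'|\le\rho\}$. Let $u\in C_0^\infty(B_{4t})$ be at least $1$ on this cylinder. For $x_1\in[t,3t/2]$ and each unit vector $e'\in\bR^{d-1}$ we have
$$
1\le\int_\rho^{4t}\frac{ds}{\mu(s)}\int_\rho^{4t}|Du(x_1,se')|^2\mu(s)\,ds .
$$
The first factor is at most $7\Psi(\rho)$, because $\rho\le t/2$ and $\mu$ increases. Integration in $x_1$ and $e'$ gives $\int m|Du|^2dx\ge t/(N\Psi(\rho))$. Thus $\delta_m(G^c,0,2t)\ge h_m(r(t)/t,t)/N$.
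\end{proof}

\begin{lemma}\label{kernel}
Let $L\in\cL(\omega)$ and $\xi(x,y)=|a(y)^{-1/2}(x-y)|$. There are $R\in(0,1)$ and $N_0$ with the following properties. The function $w=\xi(\cdot,0)^{-1/2}$ satisfies $Lw\le0$ in $B_R\setminus\{0\}$. For each $\rho>0$ there are positive decreasing functions $\phi_\pm$ on $[0,\infty)$ such that $\Phi_\pm(x,y)=\phi_\pm(\xi(x,y))$ are of class $C^{1,1}$ in $x$, uniformly in $y$, and for $x,y\in B_R$
\begin{equation}\label{k1}
L_x\Phi_+\le0\ \text{ a.e.},\qquad L_x\Phi_-\ge0\ \text{ if }|x-y|>\theta^{-1/2}\rho .
\end{equation}
Moreover,
\begin{equation}\label{k2}
\phi_+(s)\ge d^{-1}\max(s,\rho)^{2-d},\qquad\phi_-(s)\le s^{2-d},
\end{equation}
and for $s\ge\rho$, with $\Lambda(s)=\exp\big(N_0\int_\rho^s\omega(\tau)\,d\tau/\tau\big)$,
\begin{equation}\label{k3}
\phi_+(s)\le2\Lambda(s)s^{2-d},\qquad\phi_-(s)\ge\frac{s^{2-d}}{d\Lambda(s)},\qquad\phi_-(4s)\le\tfrac12\phi_-(s).
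\end{equation}
\end{lemma}

\begin{proof}
Note that $\theta^{1/2}|x-y|\le\xi\le\theta^{-1/2}|x-y|$. Let $\tilde a=a(y)^{-1/2}a(x)a(y)^{-1/2}$, let $z$ be the unit vector in the direction of $a(y)^{-1/2}(x-y)$, and let $\alpha=\tilde az\cdot z\ge\theta^2$. Then
$$
L_x\phi(\xi)=\alpha\Big[\phi''(\xi)+\frac{d-1+\vartheta}\xi\,\phi'(\xi)\Big],\qquad\vartheta=\frac{\tr\tilde a}\alpha-d .
$$
Since $|\tilde a-I|\le N\omega(\xi)$, we have $|\vartheta|\le N_0\omega(\xi)$ for some $N_0$. Put $\nu=\min(N_0\omega,1/2)$, and take $R$ so small that $|\vartheta|\le\nu(\xi)$ for $x,y\in B_R$. The assertion about $w$ follows because $d-1+\vartheta\ge3/2$.

Define $\phi_\pm$ by $\phi_\pm(\infty)=0$ and
$$
-\phi_\pm'(s)=s\rho^{-d}\quad(s\le\rho),\qquad-\phi_\pm'(s)=s^{1-d}\exp\Big(\pm\int_\rho^s\frac{\nu(\tau)}\tau\,d\tau\Big)\quad(s\ge\rho).
$$
Where $\xi<\rho$, the function $\Phi_+$ is a concave quadratic polynomial in $x$. Where $\xi>\rho$, we have $L_x\Phi_\pm=\alpha(\vartheta\pm\nu)\phi_\pm'/\xi$. This gives \eqref{k1}. Comparing $-\phi_\pm'$ with $s^{1-d}$ gives \eqref{k2}. For $s\ge\rho$ and $\lambda\ge1$ we have
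$$
\lambda^{1/2-d}\le\phi_\pm'(\lambda s)/\phi_\pm'(s)\le\lambda^{-3/2}.
$$
Together with $\phi_\pm(s)=s\int_1^\infty|\phi_\pm'(\lambda s)|\,d\lambda$ this yields \eqref{k3}.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{graph}, and \ref{cantor}}\label{s5}

Take a root of radius $R$ and a number $\varepsilon\in(0,\varepsilon_0]$, and put $\epsilon_k=\varepsilon\omega(Rq^k)$. Since \eqref{dini} fails, $\sum\epsilon_k=\infty$, and Lemma~\ref{branch} applies. A \emph{tree of type $-$} has the branching numbers from \eqref{minus} and $\sigma_k=-\epsilon_k$. A \emph{tree of type $+$} has the branching numbers from \eqref{plus} and $\sigma_k=\epsilon_k$.

We will define $a$ and $m$ by \eqref{am} from a family of such trees. By Lemma~\ref{test}, regularity for $L$ is governed by the weight $m$, and regularity for $\Delta$ by the weight $1$. To treat both signs at once we write
$$
(\om,\um)=(1,m)\ \text{ for the sign }-,\qquad(\om,\um)=(m,1)\ \text{ for the sign }+.
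$$
In each theorem we have to show that the integral in \eqref{wint} diverges for $\om$ and converges for $\um$. On a tree of the given sign, Lemma~\ref{branch} says the following about the sum $S_0$ from Lemma~\ref{cap}:
\begin{equation}\label{key}
S_0\le N(d)\ \text{ for }\om,\qquad S_0\uparrow\infty\ \text{ as }n\uparrow\infty\ \text{ for }\um .
\end{equation}
These sums do not depend on the other trees of the family.

\medskip
{\bf Proof of Theorem \ref{main}}.
Let $R_j=4^{-j-1}$. For each $j\ge1$ and each sign take a tree of that type with root $\bar B_{R_j}(\pm6R_je_1)$, where $e_1=(1,0,\dots,0)$. The doubles of the two roots are disjoint and lie in $\{4R_j<|x|<8R_j\}$. Consequently,
\begin{equation}\label{free}
m=1\quad\text{if }8R_j<|x|<16R_j\text{ for some }j\ge1.
\end{equation}
Choose $\varepsilon=\varepsilon_j$ so that $\varepsilon_j\sup|b|\le\eta(R_j)$. Then $|a(x)-I|\le\eta(|x|)$.

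From now on we drop the sign from the notation and denote by $K_j$ the set $K$ of the $j$th tree. By \eqref{key} and Lemma~\ref{cap}\,(i) we can choose finite depths so large that
$$
\capa_{\um}(K_j,B_{8R_j})\le R_j^{d+1}.
$$
Each $K_j$ is a finite union of disjoint closed balls. By Lemma~\ref{coef}, condition \eqref{mod} holds and $m\in A_2$. Outside the origin $a$ and $m$ are smooth and satisfy \eqref{div}. Set
$$
C_j=\{0\}\cup\bigcup_{i\ge j}K_i,\qquad G=B_1\setminus C_1 .
$$

By \eqref{key} and Lemma~\ref{cap}\,(ii) with $l=0$,
\begin{equation}\label{thick}
\delta_{\om}(K_j,0,t)\ge1/N,\qquad 8R_j\le t\le10R_j .
\end{equation}
Hence the integral in \eqref{wint} with $p=0$ diverges for $\om$.

The function $l^{-1}\sum_{i=j+1}^{j+l}\chi(|x|/(8R_i))$ equals $1$ near the origin, and by \eqref{free} its weighted Dirichlet integral is at most $N/l$. So $\capa_{\um}(\{0\},B_{8R_j})=0$, and by subadditivity
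\begin{equation}\label{thin}
\capa_{\um}(C_j,B_{8R_j})<2R_j^{d+1}.
\end{equation}
Let $4R_j<t<16R_j$. Then $G^c\cap\bar B_t\subset C_j$ and $B_{8R_j}\subset B_{2t}$, while $\um(B_t)\ge R_j^d/N$ by \eqref{free}. Therefore $\delta_{\um}(G^c,0,t)\le NR_j^3\le Nt^3$, and the integral converges for $\um$. \qed

\medskip
{\bf Proof of Theorem \ref{graph}}.
Perform the preceding construction in $\bR^{d-1}$, which is possible since $d-1\ge2$. Add $D_{11}$ to the resulting operator, and regard $m$ as a function on $\bR^d$ independent of $x_1$. Then \eqref{mod} holds, $m\in A_2$, and \eqref{div} holds outside the $x_1$-axis. Balls in $\bR^{d-1}$ will be marked by primes.

Fix a sign. By \eqref{thin} there are $u_j\in C_0^\infty(B'_{8R_j})$ with $u_j\ge1$ on $C_j$ and $\int\um|Du_j|^2dx'\le2R_j^d$. The open sets $U_j=\bigcap_{i\le j}\{u_i>1/2\}$ decrease, and $C_j\subset U_j$. Take $\zeta_j\in C_0^\infty(U_j)$ with $0\le\zeta_j\le1$ and $\zeta_j=1$ on $C_j$, and put
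$$
f=\sum_{j\ge1}(R_{j-1}-R_j)(1-\zeta_j),\qquad G=\{x\in B_1:|x_1|<f(x')\}.
$$
The function $f$ is continuous, is smooth outside the origin, and satisfies
$$
f\le R_j\ \text{ on }C_j,\qquad f\ge R_{j-1}\ \text{ outside }U_j .
$$
In particular, $f$ vanishes exactly at the origin. So $G$ is a domain that does not meet the $x_1$-axis.

Let $9R_j\le t\le10R_j$. Then $G^c\cap\bar B_t$ contains $[R_j,2R_j]\times K_j$. Restrict any test function to the hyperplanes $x_1=\mathrm{const}\in[R_j,2R_j]$, apply \eqref{thick}, and use that $\om(B_t)\le2t\,\om(B'_t)$. This gives $\delta_{\om}(G^c,0,t)\ge1/N$, so the integral in \eqref{wint} diverges for $\om$.

Now let $R_j\le t<R_{j-1}$. Then $G^c\cap\bar B_t\subset[-t,t]\times U_j$, so that $2u_j(x')\chi(|x|/t)$ is an admissible test function. By \eqref{fried} its weighted Dirichlet integral is at most
$$
Nt\int\um\,(|Du_j|^2+t^{-2}u_j^2)\,dx'\le NR_j^{d+1}.
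$$
Since $\um(B_t)\ge R_j^d/N$ by \eqref{free}, we again obtain $\delta_{\um}(G^c,0,t)\le Nt^3$. \qed

\medskip
{\bf Proof of Theorem \ref{cantor}}.
Take one tree of each type, of infinite depth, with $\varepsilon=\varepsilon_0$ and roots $\bar B_{1/8}(\pm e_1/2)$. Both trees branch infinitely often, so their sets $K_\pm$ are Cantor sets. Outside $K_-\cup K_+$ the family $\{Q^*\}$ is locally finite. Thus Lemmas~\ref{coef} and~\ref{test} apply.

Fix a sign and a point $p$ of the corresponding set $K$. For each $l$ there is $Q\in\cQ_l$ containing $p$, and $Q^*\subset B_{3\ell_l}(p)$. We apply Lemma~\ref{cap}\,(ii) for $t$ in the disjoint intervals $(3\ell_l,6\ell_l)$ and get
$$
\int_0^1\delta_{\om}(K,p,t)\,\frac{dt}t\ge\frac1N\sum_l\frac{\alpha_l}{S_l}.
$$
Here $S_0<\infty$ by \eqref{key}. The series diverges, because $\sum_{l\ge i}\alpha_l/S_l\ge1$ for every $i$.

On the other hand, $\capa_{\um}(K,Q_0^*)=0$ by \eqref{key} and Lemma~\ref{cap}\,(i). Multiplying test functions by $\chi(|x-p|/t)$ and using \eqref{fried}, we see that $\delta_{\um}(K,p,t)=0$ for all $t$. Since $G^c$ coincides with $K$ near $p$, the theorem follows. \qed

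\section{Proof of Theorem \ref{spine}}\label{s6}

{\bf Proof of (i)}.
Here constants may depend on $d$, $L$, $\omega$, and the number $M$ from \eqref{S}, but not on the index $k$ below.

Let $C(E)$ be the Newtonian capacity of a compact set $E$. It is the mass of the equilibrium measure $\mu$ of $E$, whose potential $\int|x-y|^{2-d}\mu(dy)$ is at most $1$ everywhere and equals $1$ on $E$ outside a set of zero capacity. Such a set has zero $(d-1)$-dimensional measure. The capacity is subadditive, changes at most by a constant factor under a fixed invertible linear map, and satisfies $C(E)\le N\capa_1(E,D)$. For these facts see \cite{Lk}. By a \emph{disc} we mean a closed $(d-1)$-dimensional ball in a hyperplane $x_1=\mathrm{const}$.

Put $t_k=2^{-k}$, $\tilde r(t)=\min(r(t),t)$, and
$$
F_k=\{x:t_{k+1}\le|x_1|\le t_k,\ |x'|\le\tilde r(|x_1|)\}\subset B_{2t_k}.
$$
We will show that, for every $L\in\cL(\omega)$, the origin is regular if and only if
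\begin{equation}\label{series}
\sum_kt_k^{2-d}C(F_k)=\infty .
\end{equation}
Since $\Delta\in\cL(\omega)$, this will prove (i).

Let $\rho_k=\rho_M(t_k)$, $A=8\theta^{-1/2}$, and
$$
T_k=\{x:t_{k+1}\le|x_1|\le t_k,\ |x'|\le A\rho_k\}.
$$
We consider only large $k$. Recall that $\rho_k/t_k\to0$. By \eqref{tubecap} with $m=1$, the monotonicity of $\rho_M(t)/t$, and \eqref{S},
\begin{equation}\label{Tk}
\sum_kt_k^{2-d}C(T_k)\le N\sum_kh(\rho_k/t_k)<\infty .
\end{equation}
Take $R$ and $w$ from Lemma~\ref{kernel}, and denote by $\phi^k_\pm,\Phi^k_\pm$ the functions corresponding to $\rho=\rho_k$. By \eqref{rho}, for each fixed $\lambda>0$ the factor $\Lambda(\lambda t_k)$ in \eqref{k3} is bounded independently of $k$.

\smallskip
{\em Case 1: the series in \eqref{series} converges\/}.
Then $r(t)<t$ for small $t$, since otherwise infinitely many $F_k$ would contain a disc of radius $t_{k+1}$. Let $\mu_k$ be the equilibrium measure of $E_k=F_k\cup T_k$, and put
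$$
u_k(x)=\int\Phi_+^k(x,y)\,\mu_k(dy).
$$
Then $u_k\in C^{1,1}$, $u_k>0$, and $Lu_k\le0$ in $B_R$.

Each $x\in E_k$ lies in a disc $\Sigma\subset E_k$ of radius $\rho_k$. For any $y$ the mean of $|z-y|^{2-d}$ over $z\in\Sigma$ is at most $N\max(|x-y|,\rho_k)^{2-d}$. If $|x-y|\ge4\rho_k$, this holds because $|z-y|\ge|x-y|/2$, and otherwise it holds because $d-2<d-1$. By \eqref{k2} this mean is at most $N_1\Phi^k_+(x,y)$. The equilibrium potential equals $1$ almost everywhere on $\Sigma$, so integration against $\mu_k$ gives
$$
N_1u_k\ge1\quad\text{on }E_k .
$$

If $x_1=0$ and $y\in E_k$, then $\xi(x,y)\ge\theta^{1/2}t_k/2$. By \eqref{k3} it follows that $u_k\le Nt_k^{2-d}C(E_k)$ on the hyperplane $x_1=0$. In view of \eqref{Tk} we can fix a large $l$ such that $N_1\sum_{k\ge l}u_k\le1/2$ there.

Let $D=G\cap B_R$, and take $g\in C_0^\infty(B_{t_l})$ with $g\le1$ and $g(0)=1$. Given $\varepsilon>0$, choose $n\ge l$ so that $\varepsilon w\ge1$ in $B_{2t_n}$. Since $\partial D\cap B_{t_l}\subset\{0\}\cup\bigcup_{k\ge l}F_k$, Lemma~\ref{comp}\,(ii) gives
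$$
\pi(D)g\le N_1\sum_{k=l}^nu_k+\varepsilon w .
$$
Letting $\varepsilon\downarrow0$ we find that $\pi(D)g(0,x')\le1/2$ for $0<|x'|<R$. So the origin is irregular for $D$, and hence for $G$.

\smallskip
{\em Case 2: the series in \eqref{series} diverges\/}.
This time let $\mu_k$ be the equilibrium measure of the compact set
$$
E_k=\{(x_1,x'/2):x\in F_k,\ \tilde r(|x_1|)\ge A\rho_k\},
$$
and let $\gamma_k=t_k^{2-d}C(E_k)$. We have $C(F_k)\le C(T_k)+NC(E_k)$, so $\sum\gamma_k=\infty$ by \eqref{Tk}. Each $y\in E_k$ is the center of a disc of radius $s=A\rho_k/2$ contained in $G^c$.

Put $\lambda=3\theta^{-1/2}$ and fix an integer $i$ with $\theta^{1/2}(2^i-2)\ge4\lambda$. Write $v=v_G$, and let $v_k$ be the supremum of $v$ over $G\cap\bar B_{t_k}$. We have to prove that $v_k\to0$.

First we estimate $v$ near $y\in E_k$. Let $z=y-se_1$, $\beta=d\theta^{-2}$, and
$$
D=B_{\sqrt2s}(z)\cap\{x_1>y_1\}\subset B_s(y),\qquad V_0(x)=(s/|x-z|)^\beta-2^{-\beta/2}.
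$$
In $D$ we have $LV_0\ge0$ and $V_0\le1$. The flat part of $\partial D$ lies in $G^c$, and $V_0=0$ on the rest of $\partial D$. If $|x-y|\le s/4$ and $x_1>y_1$, then $x\in D$ and $V_0(x)\ge c:=(4/5)^\beta-2^{-\beta/2}>0$. We apply Lemma~\ref{comp}\,(i) with $\psi=v_{k-i}(1-V_0)$, and argue in the same way on the other side of the disc. This yields
\begin{equation}\label{near}
v\le(1-c)v_{k-i}+Nt_k^2\quad\text{in }G\cap U,
\end{equation}
where $U$ is the closed neighborhood of $E_k$ of radius $s/4=\theta^{-1/2}\rho_k$.

Next set
$$
V(x)=\frac1{N_2}\int\big[\Phi^k_-(x,y)-\phi^k_-(4\lambda t_k)\big]\,\mu_k(dy).
$$
By \eqref{k2} we can choose $N_2$ so that $V\le c$ everywhere. By \eqref{k1} we have $LV\ge0$ in $B_{t_{k-i}}\setminus U$, and by the choice of $i$ we have $V\le0$ on $\partial B_{t_{k-i}}$. If $|x|\le t_k$ and $y\in E_k$, then $\xi(x,y)\le\lambda t_k$. So \eqref{k3} gives $V\ge\gamma_k/N_3$ on $\bar B_{t_k}$.

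Because of \eqref{near}, Lemma~\ref{comp}\,(i) applies in $B_{t_{k-i}}\setminus U$ with $\psi=v_{k-i}(1-V)+Nt_k^2$. Using \eqref{near} again in $U$, we obtain $v\le v_{k-i}(1-V)+Nt_k^2$ in all of $G\cap B_{t_{k-i}}$. Consequently,
$$
\frac{\gamma_k}{N_3}\lim_{n\to\infty}v_n\le\frac{\gamma_k}{N_3}v_{k-i}\le v_{k-i}-v_k+Nt_k^2 .
$$
The right-hand side is summable in $k$, while $\sum\gamma_k=\infty$. Hence $v_n\to0$, and the origin is regular. \qed

\medskip
{\bf Proof of (ii)}.
Take a smooth probability density $\zeta$ supported in $(1,2)$, and put $\tilde\omega(s)=\frac14\int\omega(s\tau)\zeta(\tau)\,d\tau$. This is a modulus, it is smooth on $(0,\infty)$, and $\omega/4\le\tilde\omega\le\omega/2$. Define
$$
m_\pm(s)=\exp\Big(\pm\int_s^1\frac{\tilde\omega(\tau)}\tau\,d\tau\Big),\qquad L_\pm=\Delta\mp\frac{\tilde\omega(|x'|)}{d-2}\sum_{i,j=2}^d\Pi^{ij}(x')D_{ij},
$$
with $L_\pm=\Delta$ on the axis. These operators belong to the family $L_\lambda$ of \cite{KY}. The norm of $\Pi(x')-\Pi(y')$ is the sine of the angle between $x'$ and $y'$, so it is at most $\min(1,|x'-y'|/|x'|)$. By \eqref{conc} and the subadditivity of $\tilde\omega$ we get $|a(x)-a(y)|\le2\tilde\omega(|x-y|)$, and \eqref{mod} follows. By Lemma~\ref{radial} with $n=d-1$, equation \eqref{div} holds outside the axis with the weight $m_\pm(|x'|)$.

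For $W\ge1$ and $t>0$ define $\kappa=\kappa(W,t)$ by $\int_{\kappa t}^t\tilde\omega(\tau)\,d\tau/\tau=W$. This function is smooth, decreasing in $W$, and nondecreasing in $t$. Since $\tilde\omega\le1/2$, we have $|\ln\kappa|\ge2W$, so that $\kappa<1/2$ and $h(\kappa)\le1/W$. Also $t\kappa(W,t)\ge\rho_{4W}(t)$, so the failure of \eqref{S} implies that
\begin{equation}\label{fail}
\int_0^1h(\kappa(W,t))\,\frac{dt}t=\infty\quad\text{for every fixed }W\ge1 .
\end{equation}

We claim that, for $\kappa=\kappa(W,t)$,
\begin{equation}\label{gain}
h_{m_+}(\kappa,t)\ge Wh(\kappa),\qquad h_{m_-}(\kappa,t)\le h(\kappa)/W .
\end{equation}
Indeed, the substitution $s=\kappa^u$ gives
$$
\frac1{h_{m_\pm}(\kappa,t)}=|\ln\kappa|\int_0^1\kappa^{(3-d)u}\exp\Big(\mp\int_{\kappa^ut}^t\frac{\tilde\omega(\tau)}\tau\,d\tau\Big)\,du .
$$
The inner integral is at least $Wu$, because $\tilde\omega$ is nondecreasing. The factor $\kappa^{(3-d)u}$ is nondecreasing in $u$. Therefore Chebyshev's inequality for monotone functions gives
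$$
\frac{h(\kappa)}{h_{m_+}(\kappa,t)}\le\int_0^1e^{-Wu}\,du\le\frac1W,\qquad\frac{h(\kappa)}{h_{m_-}(\kappa,t)}\ge\int_0^1e^{Wu}\,du\ge W .
$$

Now, for $j=1$ or $j=2$, let $W(t)$ solve
$$
-tW'(t)=W(t)^j\,h\big(\kappa(W(t),t)\big),\qquad W(1)=1 .
$$
The right-hand side is positive and at most $W(t)$. So the solution exists on $(0,1]$ and is smooth and decreasing. If it were bounded by a number $W_0$, we would have $-tW'\ge h(\kappa(W_0,t))$, which by \eqref{fail} contradicts boundedness. Hence $W(0+)=\infty$.

Put $r(t)=t\kappa(W(t),t)$ and define $G$ by \eqref{rev}. The ratio $r(t)/t$ is smooth, increasing, and less than $1/2$, and $h(r(t)/t)\,dt/t=-W^{-j}dW$. For $j=1$ we get from \eqref{gain}
$$
\int_0^1h\Big(\frac rt\Big)\frac{dt}t=\int_1^\infty\frac{dW}W=\infty,\qquad\int_0^1h_{m_-}\Big(\frac rt,t\Big)\frac{dt}t\le\int_1^\infty\frac{dW}{W^2}<\infty .
$$
By Lemmas~\ref{test} and~\ref{tube}, the origin is regular for $\Delta$ and irregular for $L_-$. For $j=2$ we get
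$$
\int_0^1h\Big(\frac rt\Big)\frac{dt}t=\int_1^\infty\frac{dW}{W^2}<\infty,\qquad\int_0^1h_{m_+}\Big(\frac rt,t\Big)\frac{dt}t\ge\int_1^\infty\frac{dW}W=\infty .
$$
In this case the origin is irregular for $\Delta$ and regular for $L_+$. \qed

\section{Comments on the constructions}\label{s7}

A radial operator with radial eigenvalue $1$ and tangential eigenvalues different from $1$ acts on radial functions like the Laplacian of another dimension. This observation from \cite{GS} also underlies the examples in \cite{M2} and \cite{KY}. A perturbation of size $\omega(s)$ at distance $s$ can change the capacity of an obstacle of thickness $\rho$, seen from distance $t$, by a factor of the form
$$
\exp\Big(\pm c\int_\rho^t\frac{\omega(s)}s\,ds\Big).
$$
For a single spine, $\rho$ cannot be taken very small, since the spine then becomes negligible for both operators. This is the meaning of \eqref{S}. The branching in Section~\ref{s4} removes the restriction. The balls can be arbitrarily small while their number keeps the total capacity from decreasing, so that an arbitrarily slowly divergent integral has room to act.

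The perturbations can be nested because each of them changes the adjoint solution $m$ inside its ball by a constant factor and leaves it unchanged outside the double. In this respect they resemble the coated spheres of Z.~Hashin and S.~Shtrikman in the theory of composites. The role of adjoint solutions in boundary regularity was brought out by Bauman \cite{B2}. For $m=1$, Lemma~\ref{cap} is a version of the classical capacity estimate for Cantor sets (see \cite{C}). Potentials with sub- and superharmonic radial kernels, as in Section~\ref{s6}, follow the method of Landis \cite{La}. We truncate the kernels at the scale $\rho_M(t)$, above which they are still comparable with the Newtonian one.

Corollary~\ref{iff} and Theorem~\ref{spine} concern the whole class $\cL(\omega)$. An individual operator whose modulus violates \eqref{dini} may still have the same regular points as the Laplacian, as the results of \cite{A,DKK1,DKK2} show.

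\begin{thebibliography}{99}

\bibitem{A} Yu.A. Alkhutov, \emph{Regularity of boundary points relative to the Dirichlet problem for second-order elliptic equations}, Math. Notes 30 (1981), 655--660.

\bibitem{B1} P. Bauman, \emph{Equivalence of the Green's functions for diffusion operators in $\bR^n$: a counterexample}, Proc. Amer. Math. Soc. 91 (1984), 64--68.

\bibitem{B2} P. Bauman, \emph{A Wiener test for nondivergence structure, second-order elliptic equations}, Indiana Univ. Math. J. 34 (1985), 825--844.

\bibitem{C} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, 1967.

\bibitem{DKK1} H. Dong, D. Kim, and S. Kim, \emph{The Dirichlet problem for second-order elliptic equations in non-divergence form with continuous coefficients}, Math. Ann. 392 (2025), 573--618.

\bibitem{DKK2} H. Dong, D. Kim, and S. Kim, \emph{The Dirichlet problem for second-order elliptic equations in non-divergence form with continuous coefficients: the two-dimensional case}, arXiv:2504.00190.

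\bibitem{FJK} E. Fabes, D. Jerison, and C. Kenig, \emph{The Wiener test for degenerate elliptic equations}, Ann. Inst. Fourier 32 (1982), no. 3, 151--182.

\bibitem{FKS} E. Fabes, C. Kenig, and R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem{GS} D. Gilbarg and J. Serrin, \emph{On isolated singularities of solutions of second order elliptic differential equations}, J. Analyse Math. 4 (1955/56), 309--340.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, 2nd ed., Dover, 2006.

\bibitem{IM} K. It\^o and H.P. McKean, \emph{Diffusion processes and their sample paths}, Springer, 1965.

\bibitem{K} N.V. Krylov, \emph{The first boundary value problem for elliptic equations of second order}, Differ. Uravn. 3 (1967), 315--326.

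\bibitem{KY} N.V. Krylov and T. Yastrzhembskiy, \emph{On nonequivalence of regular boundary points for second-order elliptic operators}, Comm. Partial Differential Equations 42 (2017), 366--387; arXiv:1606.06346.

\bibitem{La} E.M. Landis, \emph{$s$-capacity and its applications to the study of solutions of a second-order elliptic equation with discontinuous coefficients}, Mat. Sb. 76 (1968), 186--213.

\bibitem{Lk} N.S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{M1} K. Miller, \emph{Exceptional boundary points for the nondivergence equation which are regular for the Laplace equation -- and vice-versa}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 315--330.

\bibitem{M2} K. Miller, \emph{Nonequivalence of regular boundary points for the Laplace and nondivergence equations, even with continuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) 24 (1970), 159--163.

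\bibitem{W} N. Wiener, \emph{The Dirichlet problem}, J. Math. and Phys. 3 (1924), 127--146.

\bibitem{Z} O.N. Zograf, \emph{An example of a second order elliptic equation with continuous coefficients for which the regularity conditions of a boundary point for the Dirichlet problem differ from those for the Laplace equation} (Russian), Vestnik Moskov. Univ. Ser. I Mat. Meh. 24 (1969).

\end{thebibliography}

\end{document}
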